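\documentclass[12pt]{article}

\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\dv{{\rm div}}
\def\ev{{\rm ev}}

\title{Rational points on threefolds\\ with two elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We work over the field $k=\overline{\Q}\subset\C$. Call a variety
{\em potentially dense} if it has a model over a number field $K$
whose $K$-points are Zariski dense. This property passes to products
and to images under dominant rational maps. It is conjectured to hold
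for every variety of Kodaira dimension zero, and in particular for
every Calabi--Yau variety (cf.\ \cite{HT}, \cite{Ca}).

\medskip

For surfaces, the conjecture is known whenever there is an elliptic
fibration. Abelian varieties are potentially dense, and Bogomolov and
Tschinkel proved the same for K3 surfaces which are elliptic or have
infinitely many automorphisms \cite{BT2}. Bielliptic and Enriques
surfaces are quotients of these.

\medskip

For Calabi--Yau threefolds, density has been established in particular
families. Bogomolov, Halle, Pazuki and Tanimoto treated certain pencils
of abelian surfaces \cite{BHPT}. Suzuki constructed elliptically fibered
examples, in dimension three and higher \cite{Su}. As in the recent work
\cite{CT} on Fano threefolds, the proofs start from a multisection
supplied by the special geometry of the example. We prove the conjecture
for a class of threefolds defined by a birational condition alone.
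Elliptic fibrations are rational maps, and are not required to have sections.

\begin{thm}\label{thm:main}
Every threefold of Kodaira dimension zero with two distinct elliptic
fibrations is potentially dense.
\end{thm}

The hypothesis is very often satisfied. For instance, $7837$ of the $7890$
families of Calabi--Yau complete intersections in products of projective
spaces are elliptically fibered, and nearly all of them in more than one
way \cite{AGGL}. No assumption of generality is needed in the theorem.

\medskip

There is also a version for automorphisms. By a {\em Calabi--Yau threefold}
we mean a smooth simply connected projective threefold with trivial
canonical bundle.

\begin{thm}\label{thm:aut}
Let $X$ be a Calabi--Yau threefold with an elliptic fibration $\pi$ and a
birational automorphism $\sigma$ of infinite order. Suppose that $\pi$ has
a rational section, or that $\pi\circ\sigma^n\neq\pi$ for all $n>0$.
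Then $X$ is potentially dense.
\end{thm}

Two fibrations on a surface suffice to move a point in all directions. On a
threefold this may fail: both fibrations may be contained in one pencil of
K3 or abelian surfaces, and translations along their fibers then never leave
a member of the pencil. We therefore have to construct potentially dense
subvarieties without any help from equations. We restrict the first
fibration to rational curves in its base. Because the canonical class is
trivial, the resulting elliptic surfaces depend on exactly $p_g$ parameters,
and $p_g$ is also the number of conditions for a cohomology class to be
algebraic. We show that these conditions are independent, so that a dense set
of our surfaces have infinitely many sections. When two such surfaces cross,
one of them is a non-torsion multisection of the second fibration.

\medskip

This last step is the argument of \cite{BT1} for saliently ramified
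multisections. The construction of algebraic classes uses Green's density
criterion (cf.\ \cite{CHM}), which Voisin applied to ample surfaces in
Calabi--Yau threefolds \cite{Vo}. Our surfaces are not ample, and most of the
work goes into checking the criterion for them. Restriction of elliptic
Calabi--Yau threefolds to curves in the base has also been used to construct
entire curves \cite{CW} and to bound Mordell--Weil ranks \cite{GMPSW}.

\medskip

We use freely the minimal model program and abundance in dimension at most
three (\cite{KM}, \cite{FA}), and the deformation theory of free and very
free rational curves (\cite{Ko1}, II.3, II.7, IV.3).

\section{Multisections}

\begin{defn}
An {\em elliptic fibration} on $X$ is a dominant rational map
$X\dashrightarrow B$ whose generic fiber is a geometrically integral curve
of geometric genus one. Two fibrations are {\em distinct} if they define
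different subfields of $k(X)$ or, equivalently, if their fibers have
different tangent lines at a general point.
\end{defn}

Let $\rho:W\ra V$ be a smooth projective family of curves of genus one over
a smooth variety, and $J\ra V$ its Jacobian. An ample line bundle $H$ of
degree $d$ on the fibers gives a finite \'etale map
$$
\tau:W\ra J,\qquad x\mapsto \cO(dx)\otimes H^{-1}.
$$
The divisors $\Phi_n=\tau^{-1}(J[n])$ are finite and \'etale over $V$.
The following is a variant of Proposition 2.2 in \cite{BT1}.

\begin{prop}\label{prop:cross}
Let $Y\subset W$ be a reduced divisor whose components dominate $V$ and are
potentially dense. If $Y$ is singular, then $W$ is potentially dense.
\end{prop}

{\em Proof.} If each component of $Y$ were contained in some $\Phi_n$, then
$Y$ would be a union of connected components of a single $\Phi_n$, hence
smooth. So there is a component $Y_1$ contained in no $\Phi_n$. Choose a
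number field $K$ over which everything is defined and $Y_1(K)$ is dense. By
Merel's theorem \cite{Me}, one integer $n$ kills the $K$-rational torsion of
all elliptic curves over $K$. For $y\in Y_1(K)$ outside $\Phi_n$, the fiber
through $y$ is isomorphic to its Jacobian, on which $\tau(y)$ has infinite
order. These fibers have infinitely many $K$-points, and their union is dense.
\hfill$\Box$

\begin{rem}\label{rem:product}
If the $j$-invariant of $\rho$ is constant, then $W$ becomes a product
$E\times V'$ over a connected finite \'etale cover $V'\ra V$. Indeed, the
family acquires a section over $\Phi_1$, and it is constant once we add a
level $3$ structure.
\end{rem}

\section{Models}

Let $X$ be a smooth projective threefold with $\kappa(X)=0$. In particular,
$X$ is not uniruled.

\begin{lm}\label{lemm:cover}
It suffices to prove Theorem \ref{thm:main} when both fibrations are morphisms
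and $X$ carries a holomorphic $3$-form $\Omega\neq 0$.
\end{lm}

{\em Proof.} Blow up $X$ so that both fibrations are morphisms, and take a
nonzero $s\in H^0(X,rK_X)$. Let $X'\ra X$ be a resolution of a component of the
cover obtained by extracting an $r$-th root of $s$, chosen to be \'etale outside
$\dv(s)$. The root is a holomorphic $3$-form on $X'$. The ramification divisor
lies over $\dv(s)$, so $\kappa(X')=0$. A general fiber of either fibration has
canonical degree zero, and is therefore disjoint from $\dv(s)$. Its preimage is
a disjoint union of curves of genus one. Stein factorization now gives two
distinct elliptic fibrations on $X'$.
\hfill$\Box$

\medskip

From now on we fix $\Omega$ and an elliptic fibration $\pi$ on $X$. We need a
minimal model for $\pi$ only in codimension one on the base
(cf.\ \cite{Fu}, \cite{Gr}).

\begin{prop}\label{prop:model}
There exist a projective klt surface pair $(B,\Delta)$ with
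$K_B+\Delta\sim_\Q 0$, a smooth open subset $B^\circ\subset B$ with finite
complement, and a flat projective model $\pi:X^\circ\ra B^\circ$ of the
fibration, such that:
\begin{enumerate}
\item $X^\circ$ is smooth, and $\Omega$ has no zeros or poles on $X^\circ$.
\item The singular fibers lie exactly over a reduced divisor $D\subset B^\circ$,
possibly empty. If $j$ is constant, then $D$ is the support of
$\Delta|_{B^\circ}$. If $j$ is not constant, then $\Delta\neq 0$.
\item The map $X\dashrightarrow X^\circ$ is an open immersion outside the union
of $\dv(\Omega)$ and a closed subset of codimension at least two.
\end{enumerate}
\end{prop}

{\em Proof.} We may assume that $\pi$ is a morphism. By flattening and
resolution, the base has a smooth projective model $\tilde B$ on which $j$ is
a morphism, the fibration is smooth outside a simple normal crossings divisor,
and no prime divisor of $X$ is mapped to a point. Take a relative minimal model
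over $\tilde B$. Its singularities are isolated, so over the complement
$\tilde B^\circ$ of a finite set it is a smooth threefold $\tilde X^\circ$, flat
over the base. The center of each prime divisor of $X$ meets $\tilde X^\circ$.

The divisor of $\Omega$ on $\tilde X^\circ$ is effective, vertical and
relatively nef. By Zariski's lemma it equals $\pi^*Z$, for an effective
$\Q$-divisor $Z$ on $\tilde B$. The canonical bundle formula \cite{Fu} gives
$$
Z\sim_\Q K_{\tilde B}+\tilde\Delta,\qquad
\tilde\Delta=\frac{1}{12}j^*(c)+\sum_P a_PP .
$$
Here $c\in\P^1$ is general, $0\le a_P<1$, and $a_P=0$ exactly when the fiber
over the generic point of the curve $P$ is a non-multiple fiber of type $I_b$,
$b\ge 0$. The pair $(\tilde B,\tilde\Delta)$ is klt.

If $\dv(h)+nZ\ge 0$, then $h\Omega^n$ is regular on $\tilde X^\circ$, hence
along every prime divisor of $X$. Since $\kappa(X)=0$, the function $h$ is
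constant. Thus $\kappa(Z)=0$. By abundance, the minimal model $(B,\Delta)$ of
$(\tilde B,\tilde\Delta)$ satisfies $K_B+\Delta\sim_\Q 0$, and
$\tilde B\ra B$ contracts precisely the support of $Z$.

Remove from $\tilde B^\circ$ the support of $Z$ and the isolated points of the
discriminant. This gives $B^\circ$ and $X^\circ$ satisfying (1). Statement (2)
follows from the formula for $\tilde\Delta$, because a general fiber of a
nonconstant $j$ is not contracted. Finally, let $E$ be a prime divisor of $X$
along which $\Omega$ does not vanish. Its center is not contained in $\pi^*Z$,
so it meets $X^\circ$, and the discrepancy of $E$ over $X^\circ$ is zero. As
$X^\circ$ is smooth, $E$ is a divisor on $X^\circ$. This proves (3).
\hfill$\Box$

\medskip

The fiber over a general point of a component of $D$ is not multiple. Indeed,
over a transversal disc we get an elliptic surface with trivial canonical bundle,
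whereas for a multiple fiber $mF$ the canonical bundle restricts to the
nontrivial bundle $\cO_F((m-1)F)$.

\begin{lm}\label{lemm:zero}
Suppose that $\Delta=0$. Then $X$ is not a Calabi--Yau threefold. If $X$ has a
second elliptic fibration $\rho$ which is a morphism, then $X$ is potentially
dense.
\end{lm}

{\em Proof.} By (2) and Remark \ref{rem:product}, $X^\circ$ has a finite \'etale
cover $E\times B'$, where $B'\ra B^\circ$ is finite \'etale. Hence $X^\circ$ has
infinite fundamental group. For a Calabi--Yau threefold, (3) would provide a
simply connected Zariski open subset of $X^\circ$, which is impossible.

Now consider $\rho$. Its general fiber avoids $\dv(\Omega)$ and any given subset
of codimension two. By (3) it lies in $X^\circ$. Consequently, a dense open
subset of $E\times B'$ is smooth and proper over an affine surface, with fibers
of genus one lying over those of $\rho$. Every complete irreducible curve in this
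open set is a fiber, so a general $E$-translate of a fiber is again a fiber.
Since $\rho$ is distinct from $\pi$, the tangent lines to these fibers descend to
a foliation on $B'$. Its general leaf is an algebraic curve of geometric genus at
most one, so the leaves form a pencil.

Let $F$ be a smooth projective model of $B'$. We have $\kappa(F)\le 0$, since the
normalization of $B$ in $k(B')$ has torsion canonical class. Also $F$ is not
uniruled, since $E\times F$ dominates $X$. Thus $F$ is an elliptic surface of
Kodaira dimension zero. It is dominated by an abelian surface or an elliptic K3
surface, and is potentially dense by \cite{BT2}. The same then holds for
$E\times F$ and for $X$.
\hfill$\Box$

\section{Rational curves on the base}

Assume that $\Delta\neq 0$. Then $K_B$ is not pseudo-effective, and the minimal
model program for $K_B$ ends with a Mori fiber space. We replace $(B,\Delta)$ by
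this surface with the image of $\Delta$, and delete the contracted curves from
$B^\circ$. The new pair is klt, with $K_B+\Delta\sim_\Q0$ and $\Delta\ne0$.
Properties (1) and (2) are preserved. Property (3) will not be used again.

\begin{prop}\label{prop:curves}
Either $X$ is potentially dense, or the scheme of very free morphisms
$\P^1\ra B^\circ$ has a component $M$ such that:
\begin{itemize}
\item the curves of $M$ have class $eC$, where $e\ge2$ and $C$ is an ample
effective Weil divisor on $B$ supported in $B^\circ$;
\item the general fiber of $\ev:M\times\P^1\ra B^\circ$ is irreducible.
\end{itemize}
In the second case $B$ is rational.
\end{prop}

{\em Proof.} We first look for one curve.

\begin{lm}\label{lemm:one}
Either $X$ is potentially dense, or $B^\circ$ contains a very free rational curve
whose class $C$ is ample on $B$.
\end{lm}

{\em Proof.} If $B$ has Picard number one, then $-K_B$ is ample. By a theorem of
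Keel and McKernan \cite{KMc}, the smooth locus of a klt del Pezzo surface is
rationally connected. So it contains a very free curve, and a general deformation
of this curve avoids the finite set $B\setminus B^\circ$.

Otherwise $B$ has Picard number two, and there is a morphism $B\ra T$ to a smooth
curve with general fiber $\P^1$ and all fibers irreducible. Let $m_t$ be the
multiplicity of the fiber over $t$, and put
$$
\epsilon=2g(T)-2+\sum_t\left(1-\frac1{m_t}\right).
$$

Suppose that $\epsilon<0$. Then $T=\P^1$, and there is a cyclic, dihedral or
Platonic cover $\P^1\ra T$ whose ramification indices over each $t$ are divisible
by $m_t$. The normalized pullback $B'\ra\P^1$ has generically reduced fibers. The
smooth points of $B'$ lying over $B^\circ$ form an open set $U$ with finite
complement. In each of the finitely many fibers not contained in $U$, choose a
point of $U$ at which the fiber is smooth. By weak approximation on the generic
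fiber, there is a section through these points and through two further general
points of $B'(\C)$. It lies in $U$. Hence two general points of $B^\circ(\C)$ are
joined by a complete rational curve in $B^\circ$, and $B^\circ$ contains a very
free curve. Attach a general fiber of $B\ra T$ to it and smooth the union. The
class of the resulting very free curve is a sum of two nonproportional nef
classes, so it is ample.

Suppose that $\epsilon\ge0$. Then there is a finite cover $T'\ra T$, with
$g(T')\ge1$, whose ramification indices over each $t$ equal $m_t$. The normalized
pullback of $B$ is \'etale over $B^\circ$, by Abhyankar's lemma and purity. It
induces an \'etale cover of $X^\circ$. Let $X'$ be a smooth projective
compactification of this cover with a morphism $\phi:X'\ra T'$. A general fiber
$F$ of $\phi$ is the preimage in $X^\circ$ of a general fiber of $B\ra T$. It has
trivial canonical bundle and an elliptic fibration over $\P^1$, so it is a K3
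surface.

Every fiber of $\phi$ contains a point where $\Omega$ does not vanish. Hence
$\Omega^n$ generates the line bundle $\phi_*(\omega_{X'}^{n})$ for all $n>0$, and
$\kappa(X')=0$. A minimal model of $X'$ therefore has torsion canonical class. By
Kawamata's theorem (\cite{Ka}, Theorem 8.3), its Albanese map is a fiber bundle
with connected fibers, trivialized by an \'etale cover of the Albanese variety.
This map contracts $F$ and is not constant, so it is birational to $\phi$. Thus
$X$ is dominated by $F\times E$, where $E$ is an elliptic curve covering $T'$.
Both factors are defined over $k$, and by specialization so is some dominant map.
By \cite{BT2}, $X$ is potentially dense.
\hfill$\Box$

\medskip

To make the fibers of the evaluation irreducible we glue conjugate curves,
following Koll\'ar \cite{Ko2}. Put $L=k(B)$, and let $\eta\in B^\circ(L)$ be the
generic point. Over some Galois extension $L(\theta)$ of degree $e\ge2$ there is a
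very free morphism of class $C$ sending $0$ to $\eta$. Attach its $e$ conjugates
to $\P^1_L$ at the conjugates of $\theta$. Map this $\P^1_L$ to $\eta$, and mark
its point $\infty$.

We obtain an $L$-point of the generic fiber of the evaluation map
$\overline{\cal M}_{0,1}(B^\circ)\ra B^\circ$ on the stack of stable maps. It is a
smooth point, because the tangent bundle is globally generated on every component
of the curve. The unique component of the generic fiber through it is therefore
geometrically irreducible. Its general member has smooth domain and is very free.
The corresponding component $M$ has the required properties. Finally, a surface
with a very free curve is rational. This proves Proposition \ref{prop:curves}.
\hfill$\Box$

\medskip

In the next two sections we assume that $M$ exists. We may delete finitely many
points from $B^\circ$ and replace $M$ by a dense open subset, and we do so
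without changing the notation.

\section{Vector fields}

Put $\cT=\pi_*T_{X^\circ}$, and let $\cE\subset T_{B^\circ}$ be the image of
$d\pi:\cT\ra T_{B^\circ}$. This is the sheaf of vector fields which lift locally
to $X^\circ$. We may assume that $\cT$ and $\cE$ are locally free and that $D$ is
smooth.

\begin{prop}\label{prop:fields}
For general $f\in M$ we have $H^0(\P^1,f^*\cE)=0$.
\end{prop}

{\em Proof.} We begin with the structure of $\cE$.

\begin{lm}\label{lemm:E}
The surjection $\cT\ra\cE$ splits, and $\cE\subset T_{B^\circ}(-\log D)$. If
$\cE$ has rank two, then $j$ is constant, $\cE=T_{B^\circ}$ outside $D$, and at a
general point of each component of $D$ some local section of $\cE$ spans the
tangent line to $D$.
\end{lm}

{\em Proof.} The form $\Omega$ identifies $2$-forms on $X^\circ$ with vector
fields, and forms coming from the base correspond to vertical fields. This gives
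$\iota:\omega_{B^\circ}\ra\ker(d\pi)$. Contraction with the class
$c_1(H)\in H^1(\Omega^1_{X^\circ})$ of an ample line bundle gives a map
$$
c:\cT\ra R^1\pi_*\cO_{X^\circ}\simeq R^1\pi_*\omega_{X^\circ}\simeq\omega_{B^\circ}.
$$
The composition $c\circ\iota$ is nonzero, as one sees on a smooth fiber. Since
regular functions on $B^\circ$ are constant, it is an isomorphism. Thus the image
of $\iota$ is a direct summand of $\cT$. It equals $\ker(d\pi)$, which is torsion
free of rank one. This gives the splitting.

As $\pi$ is proper, the local flow of a section of $\cE$ lifts to $X^\circ$. So it
preserves $D$ and $j$. If $\cE$ has rank two, then $j$ is constant, and $\pi$ is
analytically locally trivial outside $D$. Near a general point of $D$, take
coordinates $z,w$ with $D=\{z=0\}$. The fiber is not multiple, so there is a local
section. Since $j$ is constant, the minimal Weierstrass equation can be written as
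$$
y^2=x^3+\alpha z^ax+\beta z^b,\qquad \alpha,\beta\in\C .
$$
Hence $X^\circ$ is locally bimeromorphic, over the base, to the product of a
relatively minimal elliptic surface and the $w$-disc. Both models are smooth with
trivial canonical bundle, so they are isomorphic in codimension one. By Hartogs'
theorem $\partial/\partial w$ lifts to $X^\circ$.
\hfill$\Box$

\begin{lm}\label{lemm:GM}
If Proposition \ref{prop:fields} fails, then there is a line bundle
$\cF\subset\cE$ with $\cF\cdot C\ge0$.
\end{lm}

{\em Proof.} This is clear if $\cE$ has rank one. In rank two we use the argument
of Grauert and M\"ulich (cf.\ \cite{MOS}). By (2), the class $K_B+D\equiv D-\Delta$
is effective and nonzero, so $c_1(\cE)\cdot C\le-1$. After shrinking $M$ we have
$f^*\cE=\cO(a)\oplus\cO(b)$ for all $f\in M$, with $a\ge0$ and $a+b\le-e\le-2$. In
particular $b-a\le-2$.

The summands $\cO(a)$ form a line subbundle ${\cal A}\subset\ev^*\cE$.
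Differentiation along the fibers of the smooth morphism $\ev$ gives a homomorphism
$$
T_{\ev}\ra {\cal H}om({\cal A},\ev^*\cE/{\cal A}).
$$
On $\{f\}\times\P^1$ the target is $\cO(b-a)$. The source is an extension of
$T_{\P^1}$ by the kernel of the surjection $H^0(f^*T_B)\otimes\cO\ra f^*T_B$, and
this kernel is a sum of copies of $\cO(-1)$. So the homomorphism is zero. The
general fiber of $\ev$ being irreducible, ${\cal A}$ descends generically to
$B^\circ$ and defines a saturated subsheaf $\cF\subset\cE$ of rank one. A general
$f$ avoids the finitely many points where $\cF$ is not a subbundle, and then
$f^*\cF=\cO(a)$.
\hfill$\Box$

\medskip

It remains to exclude such a line bundle $\cF$. We regard it as a divisor class on
the $\Q$-factorial surface $B$. By the splitting, $\pi^*\cF$ embeds in
$T_{X^\circ}$. Its saturation is a foliation ${\cal G}=\pi^*\cF\otimes\cO(G)$, with
$G\ge0$, whose singular locus has dimension at most one.

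Suppose that $\cF\cdot A>0$ for a very ample curve $A\subset B$. For $A$ general in
its linear system, $\pi^{-1}(A)$ is a projective surface containing only finitely
many singular points of ${\cal G}$. Along a general hyperplane section $\Gamma$ of
this surface, ${\cal G}$ is regular and has positive degree. By the theorem of
Bogomolov and McQuillan (\cite{BM}; \cite{KST}, Theorem 1), these two properties
imply that the leaf through a general point of $\Gamma$ is a rational curve. Then
$X$ is uniruled, which is false.

Thus $\cF$ is nonpositive on the ample cone, and nonnegative at its interior point
$C$. It follows that $\cF\equiv0$. Since $B$ is rational, $\cF$ is torsion, and it
becomes trivial on a connected finite \'etale cover $U\ra B^\circ$. Let $B'$ be the
normalization of $B$ in $k(U)$, and $D'\subset B'$ the closure of the preimage of
$D$. We get a nonzero vector field on $U$ tangent to $D'$, and it extends to $B'$ by
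normality. So the stabilizer of $D'$ in ${\rm Aut}^0(B')$ has positive dimension.

Very free curves lift to $U$, so $B'$ is rational and this stabilizer is an affine
group. It therefore contains ${\mathbb G}_a$ or ${\mathbb G}_m$. A general orbit $O$
of this subgroup is isomorphic to ${\mathbb A}^1$ or ${\mathbb G}_m$, and lies in
$U\setminus D'$. Over $O$ our fibration is smooth. Its $j$-invariant is constant,
because a holomorphic map from $\C$ to the upper half plane is constant. By Remark
\ref{rem:product} it becomes a product over a finite \'etale cover of $O$, which is
again a rational curve. Once more $X$ would be uniruled. This proves Proposition
\ref{prop:fields}.
\hfill$\Box$

\section{Elliptic surfaces}

For $f\in M$ consider the elliptic surface
$$
p:S_f=X^\circ\times_{B^\circ}\P^1\ra\P^1 .
$$

\begin{prop}\label{prop:NL}
The set of $f\in M(k)$ such that $S_f\ra\P^1$ has infinitely many sections is dense
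in $M(\C)$ for the classical topology. For these $f$, the surface $S_f$ is
potentially dense.
\end{prop}

{\em Proof.} Shrink $M$ so that the following hold for all $f\in M$:
\begin{itemize}
\item $f$ is an immersion, transversal to $D$, and meets $D$ only at points where
the last assertion of Lemma \ref{lemm:E} applies;
\item the image of $f$ contains no associated point of $R^1\pi_*T_{X^\circ}$;
\item $H^0(\P^1,f^*\cE)=0$;
\item $S_f$ is smooth, and each component of a singular fiber of $S_f$ deforms
along with $f$.
\end{itemize}
The first two are general properties of very free curves on a surface, and the third
is Proposition \ref{prop:fields}. For the last, use generic smoothness and spread out
the fiber components of the geometric generic member.

Fix $f_0\in M(\C)$, and put $S=S_{f_0}$. The normal bundle of $f_0$ is
$N=\cO(m-1)$, with $m\ge2$. The map $g:S\ra X^\circ$ is an immersion, with normal
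sequence
\begin{equation}\label{eq:normal}
0\ra T_S\ra g^*T_{X^\circ}\ra p^*N\ra 0. \tag{$*$}
\end{equation}
The form $\Omega$ identifies $\omega_S$ with $p^*N$. Hence $S$ is relatively minimal
without multiple fibers, $p_g(S)=m$ and $\chi(\cO_S)=m+1$. Write $\omega_v$ for the
$2$-form attached to $v\in H^0(N)$. A local equation of a branch of $f_0$ is not a
zero divisor on $R^1\pi_*T_{X^\circ}$, so that
$$
p_*g^*T_{X^\circ}=f_0^*\cT .
$$

\begin{lm}\label{lemm:mac}
Let $I\subset H^0(N^2)$ be the image of $H^0(f_0^*\cE\otimes N)$. There is a linear
form $\ell$ on $H^0(N^2)$ which vanishes on $I$ and for which the pairing
$(u,v)\mapsto\ell(uv)$ on $H^0(N)$ is nondegenerate.
\end{lm}

{\em Proof.} Let $R$ be the graded ring of binary forms, so that $H^0(N)=R_{m-1}$ and
$H^0(N^2)=R_{2m-2}$. The bundle $f_0^*\cE$ is a sum of at most two line bundles, all
of negative degree. Its map to $N$ is given by at most two forms $h_i$ of degrees at
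least $m$, and $I$ is the part of degree $2m-2$ of the ideal they generate. In rank
two the map is surjective by Lemma \ref{lemm:E}, so $h_1$ and $h_2$ have no common
zero.

In every case we can therefore choose coprime forms $P_1,P_2$ of degree $m$ such that
$P_i$ divides $h_i$ whenever $h_i$ is present. The complete intersection
$R/(P_1,P_2)$ is Gorenstein, with socle in degree $2m-2$, and its part of degree
$m-1$ is $R_{m-1}$. Take for $\ell$ the projection of $R_{2m-2}$ onto the socle.
\hfill$\Box$

\medskip

Choose a small ball $U\subset M(\C)$ around $f_0$. Over $U$, identify the cohomology
of $S_f$ with that of $S$, and choose a holomorphic frame
$\omega_1(f),\dots,\omega_m(f)$ of $H^{2,0}(S_f)$. Define
$$
\Psi:U\times H^2(S,\R)\ra\C^m,\qquad
\Psi(f,\lambda)=\left(\int\lambda\wedge\omega_i(f)\right)_{i=1,\dots,m}.
$$
A real class $\lambda$ has type $(1,1)$ on $S_f$ exactly when $\Psi(f,\lambda)=0$.
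Let $F\in H^2(S,\Z)$ be the class of a fiber, and $H$ the pullback of an ample class
on $X^\circ$.

\begin{lm}\label{lemm:green}
There is a real $(1,1)$-class $\lambda_0$ on $S$, with $\lambda_0\cdot F=0$, such that
$\Psi(\,\cdot\,,\lambda_0)$ is a submersion at $f_0$.
\end{lm}

{\em Proof.} The tangent space $H^0(f_0^*T_B)$ of $M$ surjects onto $H^0(N)$. For a
tangent vector with image $u$, the Kodaira--Spencer class of the family of surfaces
is, up to sign, the coboundary of $p^*u$ in \eqref{eq:normal}. Tensoring
\eqref{eq:normal} with $\omega_S=p^*N$, we get a coboundary map
$$
\delta:H^0(N^2)\ra H^1(S,T_S\otimes\omega_S)=H^{1,1}(S).
$$
By Griffiths' formula, the $(1,1)$-part of the derivative of $\omega_v$ in the
direction $u$ is $\pm\delta(uv)$. Thus, for $\lambda$ of type $(1,1)$, the
differential of $\Psi(\,\cdot\,,\lambda)$ at $f_0$ is given up to sign by the pairing
$$
(u,v)\mapsto\lambda\cdot\delta(uv).
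$$
The kernel of $\delta$ is the image of $H^0(f_0^*\cT\otimes N)$, which lies in $I$. So
the form $\ell$ of Lemma \ref{lemm:mac} factors through $\delta$. By Serre duality,
the pairing is nondegenerate for some $\lambda\in H^{1,1}(S)$. This is a Zariski open
condition, so we can take $\lambda$ real. Since $\Psi(\,\cdot\,,H)=0$, we may subtract
a multiple of $H$ to achieve $\lambda\cdot F=0$.
\hfill$\Box$

\begin{lm}\label{lemm:prim}
There is a class $\mu\in H^2(S,\Z)$ with $\mu\cdot F=1$.
\end{lm}

{\em Proof.} By Poincar\'e duality it suffices to show that $F$ is primitive modulo
torsion. Suppose that $F\equiv cG$ with $c\ge2$. Then $G$ is a divisor class with
$G^2=K_S\cdot G=0$, so $\chi(G)=\chi(\cO_S)>0$. Hence $G$ or $K_S-G$ is effective. We
obtain an effective divisor numerically equivalent to $rF$ with $r\notin\Z$. By
Zariski's lemma it is a sum of rational multiples of fibers. These multiples are
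integers, as no fiber is multiple. This is a contradiction.
\hfill$\Box$

\medskip

Choose integral classes $\mu_n$ orthogonal to $F$ at bounded distance from
$n\lambda_0$, and put $\lambda_n=\mu+\mu_n$. Then
$$
\lambda_n\cdot F=1,\qquad \lambda_n/n\ra\lambda_0 .
$$
For large $n$, Lemma \ref{lemm:green} and the implicit function theorem show that
$\Psi(\,\cdot\,,\lambda_n)$ has a zero $f\in U$ and does not vanish identically. By the
Lefschetz theorem, $\lambda_n$ is the class of a line bundle on $S_f$. This bundle is a
complex point of the relative Picard scheme of the family, which is locally of finite
type over $k$. Replacing it by a nearby $k$-point, we may assume that $f\in M(k)$ and
that the bundle is defined over $k$.

The bundle has degree one on the generic fiber of $S_f\ra\P^1$. By Riemann--Roch there
is a section. The class $H$ and the classes of fiber components remain of type $(1,1)$
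throughout $U$, while $\lambda_n$ does not. So $\lambda_n$ is not in their span, and
the Mordell--Weil group of $S_f$ has positive rank by the Shioda--Tate formula. Since
$f_0$ and $U$ were arbitrary, the first assertion follows.

Finally, the Mordell--Weil group of any $S_f$ is finitely generated. If $f\in M(k)$ and
this group is infinite, then $S_f$ contains infinitely many copies of $\P^1$ defined
over one number field. This proves Proposition \ref{prop:NL}.
\hfill$\Box$

\section{Threefolds of Kodaira dimension zero}

{\em Proof of Theorem \ref{thm:main}.} Let $\pi$ and $\rho$ be the two fibrations. By
Lemmas \ref{lemm:cover} and \ref{lemm:zero} and Proposition \ref{prop:curves}, we may
assume that the family $M$ exists for $\pi$. Restrict $\rho$ to a smooth projective
family $W\ra V$ over a smooth open subset of its base. Let $U$ be a dense open subset
common to $W$ and $X^\circ$, on which $\pi$ is smooth and the fibers of $\pi$ and $\rho$
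have different tangent lines.

Choose $x\in U$ such that $b=\pi(x)$ equals $f(t)$ for some $f\in M$ and $t\in\P^1$.
The deformations of $f$ sending $t$ to $b$ are unobstructed, and the normal bundle has
a section with a simple zero at $t$. Hence their tangent direction at $b$ varies. We
can thus find $f_1,f_2\in M$ with branches through $b$ whose tangent lines are distinct
from each other and from $d\pi(\ker d\rho_x)$.

This configuration persists when $f_1$ and $f_2$ are moved slightly, with $b$ and $x$
replaced by nearby points. By Proposition \ref{prop:NL} we may therefore assume that
$S_{f_1}$ and $S_{f_2}$ are defined over $k$ and potentially dense. Let
$Y_1,Y_2\subset W$ be the prime divisors obtained from their images. The preimages under
$\pi$ of the two branches are distinct smooth germs of surfaces at $x$, both transversal
to the fiber of $\rho$. So $Y_1$ and $Y_2$ dominate $V$, and $Y_1\cup Y_2$ is singular at
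$x$. By Proposition \ref{prop:cross}, $X$ is potentially dense.
\hfill$\Box$

\medskip

{\em Proof of Theorem \ref{thm:aut}.} By Lemma \ref{lemm:zero} we have $\Delta\neq0$. By
Proposition \ref{prop:curves} we may assume that $M$ exists and that $B$ is rational. If
the fibrations $\pi$ and $\pi\circ\sigma$ are distinct, we apply Theorem \ref{thm:main}.
Otherwise $\sigma$ induces a birational automorphism $\bar\sigma$ of $B$.

Suppose that $\bar\sigma$ has finite order. Then $\pi$ has a rational section, by
hypothesis. A power of $\sigma$ acts on the generic fiber as translation by a point of
infinite order. The multiples of this point give infinitely many rational sections over
one number field. Since $B$ is rational, $X$ is potentially dense.

Suppose that $\bar\sigma$ has infinite order. As $K_X$ is trivial, $\sigma$ is an
isomorphism in codimension one and permutes the prime divisors of $X$. It is enough to
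find $f$ as in Proposition \ref{prop:NL} such that the image of $S_f$ in $X$ is a divisor
with infinite orbit. For general $f$ this image is a divisor. If no such orbit is
infinite, then the curves $f(\P^1)$ are periodic under $\bar\sigma$ for a dense set of
$f\in M$.

Only finitely many of these periodic orbits contain a curve contracted by
$\bar\sigma^{\pm1}$. The others give infinitely many reduced divisors invariant under
strict transform. By Cantat's theorem (\cite{Can}; see also \cite{BMT}), a birational map
with infinitely many invariant divisors fixes a nonconstant rational function $h$. A
power of $\bar\sigma$ then acts on the generic fiber of the Stein factorization of $h$ as
an automorphism of infinite order. Such an automorphism of a curve has at most two
periodic geometric points. Hence all but finitely many periodic curves lie in fibers of
$h$. This is impossible for a dense subset of a family of very free curves.
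\hfill$\Box$

\begin{rem}
Lemma \ref{lemm:zero} and Propositions \ref{prop:curves} and \ref{prop:NL} show that
every elliptic Calabi--Yau threefold either is potentially dense or contains a Zariski
dense set of potentially dense surfaces. The number field depends on the surface. The
second fibration, or the automorphism, allows us to use only one or two of these
surfaces. Without it, for example for a general Weierstrass model over $\P^2$, we do
not obtain potential density of the threefold.
\end{rem}

\end{document}
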